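\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Smooth functions in non-commuting variables]{Functions of class $C^\infty$ and of Gevrey classes in non-commuting variables for arbitrary finite-dimensional Lie algebras}
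\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aristov associated with a triangular real Lie algebra $\fg$ an algebra $C^\infty_\fg$ of non-commutative smooth functions, which gives a functional calculus in Banach algebras all of whose elements have polynomial growth. We show that the calculus exists in an arbitrary Banach algebra as soon as the generators have polynomial growth. This answers his question and is a special case of a more general result. For every finite-dimensional real Lie algebra and every finite system of polynomial or Gevrey growth conditions on its elements, we find the universal Arens--Michael algebra explicitly. We also determine exactly how such conditions propagate in a finite-dimensional Lie subalgebra of a Banach algebra. Finite dimension cannot be dropped, even for metabelian algebras with two generators.
\end{abstract}

\maketitle
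\tableofcontents

\section{Introduction}

The aim of this paper is to decide when elements of a Banach algebra that generate a finite-dimensional Lie algebra admit a multiplicative smooth functional calculus, and to describe the domain of this calculus.

An element $b$ of a Banach algebra has \emph{polynomial growth} if $\|e^{itb}\|$ is bounded by a polynomial in $t\in\R$. A real Lie algebra is \emph{triangular} if it is soluble and all the operators $\ad x$ have only real eigenvalues. Let $\fg$ be triangular, with a basis $e_1,\dots,e_m$ whose last $m-k$ vectors span $[\fg,\fg]$. Aristov \cite[Theorems 4.3 and 4.4]{A1} extended the multiplication of $U(\fg)$ to
$$
C^\infty_\fg=C^\infty(\R^k)\ptn\R[[e_{k+1},\dots,e_m]]
$$
and proved that a homomorphism $\gamma\colon\fg\to B$ extends to $C^\infty_\fg$ if $B$ is a projective limit of real Banach algebras consisting of elements of polynomial growth. This theory is subject to three restrictions.

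1.~Growth is assumed on the whole of $B$. By \cite[Remark 4.18]{A1}, it is enough to assume it for the $m$ elements $\gamma(e_1),\dots,\gamma(e_m)$. Whether the first $k$ suffice was left open. The problem was restated as \cite[Question 4.19]{A1}: if a finite-dimensional Lie subalgebra of a real Banach algebra is generated by elements of polynomial growth, do all its elements have polynomial growth?

2.~The Lie algebra is triangular. In \cite{A2} Aristov described the envelope of $U(\fg)$ with respect to Banach algebras of polynomial growth for every finite-dimensional $\fg$. However, only a triangular quotient of $\fg$ survives in this envelope, and so the Levi factor is lost.

3.~The same growth is required in all directions.

We remove all three. Say that $b$ is \emph{of class} $\sigma\in[1,\infty)$ if $\|e^{itb}\|\le K\exp(K|t|^{1/\sigma})$, and \emph{of class} $\infty$ if it has polynomial growth. Class $1$ is no restriction. Let $\fg$ be any finite-dimensional Lie subalgebra of a real Banach algebra, with radical $\fr$ and Levi factor $\fs$. In \S\,\ref{s2} we prove that the elements of class $\sigma$ in $\fr$ form an ideal $\fr_\sigma$ and that
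$$
[\fr_\sigma,\fr_\tau]\subset\fr_{\sigma+\tau},
$$
and we find the classes of the remaining elements of $\fg$ (Theorem~\ref{t:growth}). It follows that the answer to Question 4.19 is positive if the subalgebra is soluble and negative in every other case (Corollary~\ref{c:question}).

The main results are stated in \S\,\ref{ss:main}. Theorem~\ref{t:smooth} is the direct strengthening of Aristov's theorems. If the radical of $\fg$ is triangular, then
$$
C^\infty_\fg=C^\infty(\R^k)\ptn\R[[e_{k+1},\dots,e_m]]\ptn\widehat U(\fs)
$$
is an algebra containing $U(\fg)$. Here the $e_j$ form a basis of $\fr$ and $\widehat U(\fs)$ is a product of matrix algebras. A homomorphism $\gamma$ from $\fg$ to an \emph{arbitrary} Arens--Michael algebra extends to $C^\infty_\fg$ \emph{if and only if} $\gamma(e_1),\dots,\gamma(e_k)$ have polynomial growth. Theorems~\ref{t:alg}--\ref{t:all} deal with every finite-dimensional $\fg$ and with prescribed classes on arbitrary elements. The universal algebra is then a tensor product of $\widehat U(\fs)$, spaces of Gevrey functions and spaces of Gevrey formal series, whose orders are computed from the brackets in $\fg$. These algebras also show that Theorem~\ref{t:growth} is sharp. Only the global calculus is considered here.

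Besides the algebra of \cite{A1}, two members of this family are known in complex form. One is the Arens--Michael envelope of $U(\fg)$, for which no condition is imposed \cite{A3,A4}. The other is Dosi's algebra of formally radical functions \cite{Do}, generalized in \cite[\S\,6]{A1} and \cite{A4}; see also \cite{A5} for its relation to polynomial identities.

Several ideas in the proofs are borrowed. Detecting the topology by finite-dimensional representations twisted by characters comes from \cite{A1}, and the use of weighted spaces of entire functions on a nilpotent group comes from \cite{A3}. Lemma~\ref{l:ado} adapts the extension step in the classical proof of Ado's theorem \cite[\S\,2.5]{Di}, and the gauge in Lemma~\ref{l:weight} is a variant of Guivarc'h's \cite{Gu}.

Associative algebras and their homomorphisms are unital. Throughout, $\fg$ is a finite-dimensional real Lie algebra, $\fg=\fr\oplus\fs$ is a Levi decomposition, and $\fn=[\fg,\fr]$. Then $[\fg,\fg]=\fn\oplus\fs$, and $\ad x$ is nilpotent for $x\in\fn$. We denote by $\fe$ the stable term of the series $\fr\supset[\fg,\fr]\supset[\fg,[\fg,\fr]]\supset\cdots$. Thus $\fr/\fe$ is nilpotent and $[\fs,\fr]\subset\fe\subset\fn$. `Real eigenvalues' means that all eigenvalues are real. A homomorphism defined on $\fg$ and its extension to $U(\fg)$ are denoted by the same letter. The constant $C$ may change from line to line.

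\section{Elements of polynomial and Gevrey growth}\label{s2}

\subsection{Classes of elements}

\begin{definition}
Let $1\le\sigma\le\infty$. An element $b$ of a complex Banach algebra is \emph{of class} $\sigma$ if there is $K>0$ such that, for all $t\in\R$,
\begin{equation}\label{e:class}
\|e^{itb}\|\le
\begin{cases}
K\exp(K|t|^{1/\sigma}),&\sigma<\infty,\\
K(1+|t|)^K,&\sigma=\infty.
\end{cases}
\end{equation}
For a real Banach algebra the condition is imposed in the complexification. For an Arens--Michael algebra (a projective limit of Banach algebras) it is imposed for each continuous submultiplicative seminorm.
\end{definition}

Regarding a complex algebra as a real one does not change the classes. An element of class $\sigma$ is of every smaller class, and it has real spectrum if $\sigma>1$. Class $\sigma$ is preserved by continuous homomorphisms, real multiples, sums of commuting elements, and the passage from $b$ to the operator $\ad b$. An element annihilated by a non-zero polynomial with real roots is of class $\infty$.

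The first lemma should be compared with \cite[Theorem 2.14]{A1}, where $\sigma=\infty$ and the extension is assumed to split.

\begin{lemma}\label{l:lift}
Let $I$ be a closed nilpotent ideal of a Banach algebra $B$ and let $b\in B$. If the image $\bar b$ of $b$ in $B/I$ is of class $\sigma$, then so is $b$.
\end{lemma}

\begin{proof}
We may assume that $B$ is complex and $\sigma>1$. The elements $b$ and $\bar b$ have the same spectrum, which is real. Let $|\operatorname{Im}z|=\varepsilon\in(0,1]$. Writing the resolvent as the Laplace transform of $e^{\pm it\bar b}$, we get $\|(\bar b-z)^{-1}\|\le L(\varepsilon)$, where
$$
L(\varepsilon)=C\exp(C\varepsilon^{-1/(\sigma-1)})\quad(\sigma<\infty),\qquad
L(\varepsilon)=C\varepsilon^{-C}\quad(\sigma=\infty).
$$
Choose a pre-image $c$ of $(\bar b-z)^{-1}$ with $\|c\|\le2L(\varepsilon)$. Then $u=1-(b-z)c$ belongs to $I$. If $I^q=0$, then
$(b-z)^{-1}=c(1+u+\dots+u^{q-1})$.
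Hence $\|(b-z)^{-1}\|\le CL(\varepsilon)^q$ on the boundary of the rectangle $|\operatorname{Re}z|\le\|b\|+1$, $|\operatorname{Im}z|\le\varepsilon$. Cauchy's formula gives
$$
\|e^{itb}\|\le Ce^{\varepsilon|t|}L(\varepsilon)^q.
$$
For $|t|\ge1$, take $\varepsilon=|t|^{1/\sigma-1}$.
\end{proof}

\begin{lemma}\label{l:PL}
Let $b$ be a topologically nilpotent element of class $\sigma>1$ in a complex Banach algebra. Then \eqref{e:class} holds, with another constant, for all $t\in\CC$. Consequently, $b$ is nilpotent if $\sigma=\infty$, and $\|b^n\|\le C^{n+1}n!^{1-\sigma}$ if $\sigma<\infty$.
\end{lemma}

\begin{proof}
The entire function $e^{izb}$ is of minimal exponential type. In the upper half-plane, multiply it by $\exp(-A(1-iz)^{1/\sigma})$ if $\sigma<\infty$, and by $(1-iz)^{-A}$ if $\sigma=\infty$. In the first case note that $\operatorname{Re}(1-iz)^{1/\sigma}\ge\cos(\pi/(2\sigma))|1-iz|^{1/\sigma}$. So for large $A$ the product is bounded on $\R$. By the Phragm\'en--Lindel\"of theorem, it is bounded in the half-plane. The lower half-plane is treated in the same way. The last assertions follow from Liouville's theorem and from Cauchy's inequality on the circle $|z|=n^\sigma$.
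\end{proof}

\subsection{Growth in a finite-dimensional Lie subalgebra}

In a nilpotent Lie algebra the Lie--Trotter limits can be replaced by finite products.

\begin{lemma}\label{l:prod}
For each $c\in\mathbb N$ there are $p\in\mathbb N$ and real numbers $a_j,b_j,a_j',b_j'$ such that
\begin{equation}\label{e:prod}
e^{x+y}=\prod_{j=1}^p e^{a_jx}e^{b_jy},\qquad
e^{[x,y]}=\prod_{j=1}^p e^{a'_jx}e^{b'_jy}
\end{equation}
whenever $x$ and $y$ are elements of a Banach algebra that generate a nilpotent Lie algebra of step at most $c$.
\end{lemma}

\begin{proof}
Take the free nilpotent real Lie algebra of step $c$ on generators $X,Y$ and its simply connected group. The subgroup generated by $\exp\R X$ and $\exp\R Y$ is an analytic subgroup whose Lie algebra contains $X$ and $Y$. So it is the whole group, and $\exp(X+Y)$ and $\exp[X,Y]$ are products of the stated form. Now apply the group homomorphism that integrates $X\mapsto x$, $Y\mapsto y$.
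\end{proof}

\begin{lemma}\label{l:nilp}
Let $\fq$ be a nilpotent Lie subalgebra of a real Banach algebra. Then $[\fq,\fq]$ consists of topologically nilpotent elements. If $x,y\in\fq$ are of classes $\sigma$ and $\tau$, then $x+y$ is of class $\min(\sigma,\tau)$ and $[x,y]$ is of class $\sigma+\tau$.
\end{lemma}

\begin{proof}
We apply \eqref{e:prod} to pairs in the complexification $\fq_\CC$. For any $x,y\in\fq$, the pair $(zx,zy)$ gives $\|e^{z^2[x,y]}\|\le Ce^{C|z|}$ for all $z\in\CC$. By the first formula in \eqref{e:prod}, such a bound passes to sums of commutators. It forces their spectra to be $\{0\}$.

The pair $(itx,ity)$ gives the assertion about $x+y$. If $\sigma=\infty$, the pair $(itx,y)$ shows that $[x,y]$ is of class $\infty$, and the case $\tau=\infty$ is symmetric. If both classes are finite, the pairs $(\pm it^\sigma x,it^\tau y)$ with $t\ge0$ give
$$
\|\exp(\mp t^{\sigma+\tau}[x,y])\|\le Ce^{Ct}.
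$$
Thus $i[x,y]$ is of class $\sigma+\tau$. By Lemma~\ref{l:PL}, so is $[x,y]$.
\end{proof}

The facts in the next lemma are essentially known (see \cite{Ta,BS,A4,A5}). We include a short proof.

\begin{lemma}\label{l:known}
Let $\fg$ be a Lie subalgebra of a real Banach algebra $B$ that generates a dense subalgebra of $B$.

{\rm(A)}~The associative subalgebra generated by $\fs$ is finite dimensional.

{\rm(B)}~Every element of $\fe$ is nilpotent.

{\rm(C)}~An ideal of $\fg$ consisting of nilpotent elements generates a nilpotent closed ideal of $B$.
\end{lemma}

\begin{proof}
Let $x,y\in\fg_\CC$, with $y$ in the generalized eigenspace of $\ad x$ for an eigenvalue $\mu\ne0$. Then $y^n$ lies in the generalized eigenspace for $n\mu$ of the bounded operator $\ad x$ on $B_\CC$. Hence $y$ is nilpotent.

(A)~The span of the nilpotent elements of $\fs_\CC$ is invariant under $e^{\ad x}$ for $x\in\fs_\CC$, so it is an ideal. It contains the root vectors and therefore equals $\fs_\CC$. Apply the PBW theorem to a basis of nilpotent elements.

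(B)~An element $y$ is nilpotent exactly when $e^{zy}$ is a polynomial in $z$. By Lemma~\ref{l:prod}, the set $\mathfrak m$ of nilpotent elements of $\fn_\CC$ is therefore a subspace. It is an ideal of $\fg_\CC$, being invariant under all $e^{\ad x}$. For $x\in\fg$, the generalized eigenspaces of $\ad x$ in $\fr_\CC$ with non-zero eigenvalues lie in $\fn_\CC$, and hence in $\mathfrak m$. By Engel's theorem, $\fg$ acts nilpotently on $\fr_\CC/\mathfrak m$. Thus $\fe\subset\mathfrak m$.

(C)~Such an ideal $\mathfrak j$ generates a finite-dimensional associative algebra, by the PBW theorem. Engel's theorem for the regular representation gives $\mathfrak j^q=0$ for some $q$, where the power is associative. If $U$ is the subalgebra generated by $\fg$, then $U\mathfrak j=\mathfrak jU$. So $(U\mathfrak j)^q=0$, and this identity passes to the closure.
\end{proof}

\begin{theorem}\label{t:growth}
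Let $\fg$ be a finite-dimensional Lie subalgebra of a real Banach algebra, and let $\fr_\sigma$ be the set of elements of class $\sigma$ in $\fr$.

{\rm(A)}~Each $\fr_\sigma$ is an ideal of $\fg$. Moreover, $\fe\subset\fr_\infty$ and $[\fr_\sigma,\fr_\tau]\subset\fr_{\sigma+\tau}$.

{\rm(B)}~The elements of $\fn$ are topologically nilpotent, and those of $\fn\cap\fr_\infty$ are nilpotent.

{\rm(C)}~Let $y\in\fr$, $s\in\fs$ and $\sigma>1$. Then $y+s$ is of class $\sigma$ if and only if $y\in\fr_\sigma$ and $\ad s$ has real eigenvalues on $\fs$.
\end{theorem}

\begin{proof}
We may assume that $\fg$ generates the Banach algebra $B$. By Lemma~\ref{l:known}, the closed ideal $I$ generated by $\fe$ is nilpotent. Passing to $B/I$ changes neither spectra nor, by Lemma~\ref{l:lift}, classes. In $B/I$ the image of $\fr$ is a nilpotent Lie algebra that commutes with the image of $\fs$. So (A) and (B) follow from Lemmas~\ref{l:nilp} and~\ref{l:PL}.

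If $y+s$ is of class $\sigma>1$, then $\ad(y+s)$ has real eigenvalues on $\fg$ and hence on $\fg/\fr\cong\fs$. Thus in (C) we may assume that $\ad s$ has real eigenvalues on $\fs$. The semisimple part of $s$ lies in a Cartan subalgebra of $\fs_\CC$, and all roots are real on it. Weights are rational combinations of roots, so $s$ has real eigenvalues in every finite-dimensional representation. By Lemma~\ref{l:known}(A), $s$ is of class $\infty$. Since $y$ and $s$ commute modulo $I$, the element $y+s$ is of class $\sigma$ if and only if $y$ is.
\end{proof}

A generating set of $\fg$ spans $\fg$ modulo $[\fg,\fg]$. Therefore the following corollary answers \cite[Question 4.19]{A1}.

\begin{corollary}\label{c:question}
Let $\fg$ be a finite-dimensional Lie subalgebra of a real Banach algebra, spanned modulo $[\fg,\fg]$ by elements of polynomial growth. Then all elements of $\fr$ have polynomial growth, and $x\in\fg$ has polynomial growth if and only if $\ad x$ has real eigenvalues on $\fg$. All elements of $\fg$ have polynomial growth if and only if $\fg$ is soluble.
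\end{corollary}

\begin{proof}
By Theorem~\ref{t:growth}, $\fr_\infty+\fs$ is an ideal that has nilpotent quotient and contains all elements of polynomial growth. By hypothesis, this quotient is equal to its commutator subalgebra, so it is zero. Hence $\fr_\infty=\fr$, and Part~(C) of the theorem applies. If $\fs\ne0$, then a non-zero element of the compact part of a Cartan decomposition of $\fs$ has a non-real eigenvalue in the adjoint representation.
\end{proof}

\begin{example}\label{x:volterra}
Finite dimension is essential. We use operators studied by Kantorovitz \cite{Ka}. On $L^2[0,1]$ let $Mf(u)=uf(u)$ and $Vf(u)=\int_0^uf$. Then $[M,V]=V^2$, that is, $MV=V(M+V)$. Hence $e^{itM}Vf=Ve^{it(M+V)}f$, and differentiation in $u$ gives
$$
e^{it(M+V)}=e^{itM}(1+itV).
$$
Thus $M$ and $M+V$ have polynomial growth. They generate the metabelian Lie algebra with basis $M,V,V^2,\dots$. Their difference $V$ and their commutator $V^2$ are topologically nilpotent but not nilpotent. By Lemma~\ref{l:PL}, neither has polynomial growth.
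\end{example}

\section{Ordered calculus}\label{s3}

For $N\in\mathbb N$ and $n\in\mathbb Z_+$ put $M_{\sigma,N}(n)=N^n/n!^\sigma$ if $1\le\sigma<\infty$. Put $M_{\infty,N}(n)=1$ for $n\le N$ and $M_{\infty,N}(n)=0$ for $n>N$. Consider the seminorms
$$
|f|_{\sigma,N}=\sup_{n,\ |\lambda|\le N}M_{\sigma,N}(n)|f^{(n)}(\lambda)|,\qquad
|f|^0_{\sigma,N}=\sup_nM_{\sigma,N}(n)|f^{(n)}(0)|.
$$
Let $G^\sigma$ be the space of real smooth functions on $\R$ for which all seminorms of the first kind are finite. Let $F^\sigma$ be the space of real formal power series for which all those of the second kind are finite. Then $G^\infty=C^\infty(\R)$ and $F^\infty=\R[[\lambda]]$, while $G^1=F^1$ is the space of entire functions that are real on $\R$. For $1<\sigma<\infty$, $G^\sigma$ is the Gevrey class of Beurling type.

All these spaces are nuclear Fr\'echet spaces in which the polynomials are dense. For $\sigma>1$, $G^\sigma$ contains compactly supported functions equal to $1$ on any given compact interval. See \cite{Ko} for these facts in the Gevrey case. We also use the elementary inequalities
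\begin{equation}\label{e:sup}
2^{-\sigma}\exp\bigl(\tfrac\sigma2u^{1/\sigma}\bigr)\le\sup_n\frac{u^n}{n!^\sigma}\le\exp(\sigma u^{1/\sigma})\qquad(u\ge0,\ \sigma<\infty).
\end{equation}

The calculus in one variable is classical (cf.\ \cite{CF}). We need it in the following form.

\begin{proposition}\label{p:one}
Let $b$ be an element of class $\sigma$ in a real Banach algebra. Then the map $f\mapsto f(b)$, defined on polynomials, is continuous in the topology of $G^\sigma$. If $b$ is topologically nilpotent, it is also continuous in the topology of $F^\sigma$.
\end{proposition}

\begin{proof}
If $\sigma=1$ or $b$ is topologically nilpotent, use Taylor's formula at $0$ and, when $\sigma>1$, Lemma~\ref{l:PL}.

Let $\sigma>1$ and $R>\|b\|$. Take a compactly supported $\chi\in G^\sigma$ equal to $1$ on $[-R,R]$. For all large $N$, Leibniz's rule, integration by parts and \eqref{e:sup} give
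$$
|\widehat{\chi f}(t)|\le C_N|f|_{\sigma,2N}\exp\bigl(-\tfrac\sigma2(N|t|)^{1/\sigma}\bigr),
$$
with $(1+|t|)^{-N}$ in place of the exponential if $\sigma=\infty$. Hence $(2\pi)^{-1}\int\widehat{\chi f}(t)e^{itb}\,dt$ depends continuously on $f\in G^\sigma$. Inserting the factor $e^{-\varepsilon|t|}$, we see that this integral is the limit as $\varepsilon\to+0$ of
$$
\frac1{2\pi i}\int_\R\chi(\lambda)f(\lambda)\bigl((\lambda-i\varepsilon-b)^{-1}-(\lambda+i\varepsilon-b)^{-1}\bigr)\,d\lambda.
$$
The part with $|\lambda|>R$ tends to $0$. If $f$ is a polynomial, replace $[-R,R]$ by the lower semicircle in the first term and by the upper one in the second. The limit is then the Cauchy integral for $f(b)$.
\end{proof}

Let $\widehat U(\fs)$ be the projective limit of the finite-dimensional quotient algebras of $U(\fs)$. By Weyl's theorem, it is the countable product of the images of $U(\fs)$ in the irreducible finite-dimensional real representations. So it is a nuclear Fr\'echet space. It contains $U(\fs)$, because finite-dimensional representations separate the points of an enveloping algebra \cite[\S\,2.5]{Di}. Proposition~\ref{p:one}, Lemma~\ref{l:known}(A) and the universal property of the projective tensor product give an ordered calculus.

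\begin{corollary}\label{c:ordered}
Let $b_1,\dots,b_m$ be elements of classes $\sigma_1,\dots,\sigma_m$ in a real Banach algebra $B$, with $b_{k+1},\dots,b_m$ topologically nilpotent, and let $\gamma\colon\fs\to B$ be a homomorphism. Then
$f_1\otimes\dots\otimes f_m\otimes u\mapsto f_1(b_1)\cdots f_m(b_m)\gamma(u)$
extends to a continuous linear map
$$
G^{\sigma_1}\ptn\cdots\ptn G^{\sigma_k}\ptn F^{\sigma_{k+1}}\ptn\cdots\ptn F^{\sigma_m}\ptn\widehat U(\fs)\to B.
$$
\end{corollary}

\section{Non-commutative functions and a multiplicative calculus for finite-dimensional Lie algebras}\label{s4}

\subsection{Order functions}

Theorem~\ref{t:growth} suggests the following definition.

\begin{definition}
An \emph{order function} for $\fg$ is a map $\nu\colon\fr\to[1,\infty]$ such that each set $\{\nu\ge\sigma\}$ is a linear subspace, $\nu=\infty$ on $\fe$, and
$$
\nu([x,y])\ge\nu(x)+\nu(y)\qquad(x,y\in\fr).
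$$
It is \emph{real} if $\ad x$ has real eigenvalues whenever $\nu(x)>1$.
\end{definition}

By Lie's theorem, the elements $x\in\fr$ for which $\ad x$ has real eigenvalues form a subspace $\ft$ containing $\fn$. So every $\fg$ has a largest real order function, equal to $\infty$ on $\ft$ and to $1$ elsewhere. The constant function $\infty$ is real exactly when $\fr$ is triangular.

Given $\nu$, put $\fk=\fn\cap\{\nu=\infty\}$ and $\fd=\fk\oplus\fs$. Both are ideals of $\fg$, and $\fg/\fd$ is nilpotent. For a basis $e_1,\dots,e_m$ of $\fr$ write $\sigma_j=\nu(e_j)$. We call the basis \emph{adapted} if the following conditions hold for some $k\le l\le m$:

(B1)~each subspace $\{\nu\ge\sigma\}$ is spanned by vectors of the basis;

(B2)~$e_{k+1},\dots,e_m$ span $\fn$, $e_{l+1},\dots,e_m$ span $\fk$, and $\sigma_{k+1}\le\dots\le\sigma_m$;

(B3)~each term of the lower central series of $\fk$ is spanned by vectors of the basis.

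Such a basis exists. Indeed, the subspaces $\fn\cap\{\nu\ge\sigma\}$ and those in (B3) form a chain, which gives a basis of $\fn$. Then choose a basis of $\fr/\fn$ compatible with the images of the subspaces $\{\nu\ge\sigma\}$, and lift each vector with the largest possible value of $\nu$.

For an adapted basis define the Fr\'echet space
\begin{equation}\label{e:def}
C^\nu_\fg:=G^{\sigma_1}\ptn\cdots\ptn G^{\sigma_k}\ptn F^{\sigma_{k+1}}\ptn\cdots\ptn F^{\sigma_m}\ptn\widehat U(\fs).
\end{equation}
We identify $f_1(e_1)\cdots f_m(e_m)u$ with $f_1\otimes\dots\otimes f_m\otimes u$, where the $f_j$ are polynomials and $u\in U(\fs)$. By the PBW theorem, this makes $U(\fg)$ a dense subspace of $C^\nu_\fg$.

\subsection{Statement of main results}\label{ss:main}

\begin{theorem}\label{t:alg}
Let $\fg$ be a finite-dimensional real Lie algebra and $\nu$ an order function. The multiplication of $U(\fg)$ extends continuously to $C^\nu_\fg$ if and only if $\nu$ is real. In this case $C^\nu_\fg$ is a Fr\'echet--Arens--Michael algebra that does not depend on the Levi factor or the adapted basis. In this algebra each $x\in\fr$ is of class $\nu(x)$ and of no larger class.
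\end{theorem}

\begin{theorem}\label{t:calc}
Let $\nu$ be a real order function for $\fg$ and $B$ a real Arens--Michael algebra. A Lie algebra homomorphism $\gamma\colon\fg\to B$ extends to a continuous homomorphism $C^\nu_\fg\to B$ if and only if $\gamma(e_j)$ is of class $\sigma_j$ for each $j$. The extension is unique.
\end{theorem}

The next theorem says that these algebras solve the problem for every finite system of growth conditions, and also when polynomial growth is imposed on an arbitrary subset of $\fg$. The value $\tau(x)=1$ means that nothing is required of $x$.

\begin{theorem}\label{t:all}
Let $\fg$ be a finite-dimensional real Lie algebra and $\tau\colon\fg\to[1,\infty]$ any function with finitely many values. Let $\fg'$ be the largest quotient of $\fg$ on which $\ad x$ has real eigenvalues whenever $\tau(x)>1$. Then there is a real order function $\nu$ for $\fg'$, given by \eqref{e:nu} below, such that the following conditions on a homomorphism $\gamma$ from $\fg$ to a real Arens--Michael algebra $B$ are equivalent:

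{\rm(1)}~$\gamma(x)$ is of class $\tau(x)$ for every $x\in\fg$;

{\rm(2)}~$\gamma$ factors through a continuous homomorphism $C^\nu_{\fg'}\to B$.
\end{theorem}

We state the case $\nu\equiv\infty$ separately. By Theorem~\ref{t:alg}, the multiplication extends to
$$
C^\infty_\fg=C^\infty(\R^k)\ptn\R[[e_{k+1},\dots,e_m]]\ptn\widehat U(\fs)
$$
exactly when $\fr$ is triangular. When, in addition, $\fs=0$, this is Aristov's algebra. When $\fs\ne0$, it differs from the envelope in \cite{A2}.

\begin{theorem}\label{t:smooth}
Suppose that the radical of $\fg$ is triangular.

{\rm(A)}~A homomorphism $\gamma$ from $\fg$ to a real Arens--Michael algebra extends continuously to $C^\infty_\fg$ if and only if $\gamma(e_1),\dots,\gamma(e_k)$ have polynomial growth.

{\rm(B)}~Let $S\subset\fg$. Polynomial growth of the elements of $\gamma(S)$ guarantees the existence of this extension for every $\gamma$ if and only if $S$ spans $\fg$ modulo $[\fg,\fg]$. In particular, every generating set has this property.

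{\rm(C)}~Let $\theta$ be a continuous homomorphism from $C^\infty_\fg$ to a real Banach algebra. An element of the range of $\theta$ has polynomial growth if and only if its spectrum is real.
\end{theorem}

\begin{example}
For the Heisenberg algebra, $[e_1,e_2]=e_3$, prescribe class $\sigma$ for $e_1$ and class $\tau$ for $e_2$. The universal algebra is $G^\sigma\ptn G^\tau\ptn F^{\sigma+\tau}$. For $\sigma=\tau=1$ this is the Arens--Michael envelope, and for $\sigma=\tau=\infty$ it is the algebra of \cite{A1}.

For the Lie algebra of motions of the plane, to which the construction of \cite{A1} does not apply \cite[Example 4.6]{A1}, the largest real order function gives $G^1\ptn\R[[e_2,e_3]]$.

For $\fg=\R^n\rtimes\mathfrak{gl}_n(\R)$ we get $C^\infty_\fg=C^\infty(\R)\ptn\R[[e_2,\dots,e_{n+1}]]\ptn\widehat U(\mathfrak{sl}_n(\R))$. The calculus exists if and only if the image of the identity matrix has polynomial growth.
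\end{example}

\begin{remark}
Some condition like (B3) is necessary, although \cite[Theorem 4.3]{A1} is stated for every basis of $\fn$. Let $\fg$ consist of the upper triangular matrices of order $3$ and let $\nu\equiv\infty$. Then $\fn$ is a Heisenberg algebra, $[x,y]=z$. Take the ordered basis $x,y,x'$ of $\fn$, where $x'=x+z$. We have
$$
y^nz=y^nx'-xy^n+ny^{n-1}z,
$$
so the coefficient of $x'$ in $y^nz$ is $n!$. Thus in $\R[[x,y,x']]$ the sequence $y^n$ tends to $0$ but $y^nz$ does not. Our proofs do not use that theorem.
\end{remark}

\subsection{Beginning of the proof of Theorem~\ref{t:alg}}\label{ss:begin}

Suppose first that $\nu$ is not real. By (B1), there is $j\le k$ with $\sigma_j>1$ and $e_j\notin\ft$. Take a non-zero $y\in\fn_\CC$ with $[e_j,y]=\mu y$ and $\mu\notin\R$. Then $yf(e_j)=f(e_j-\mu)y$ for every polynomial $f$. If multiplication by $y$ were continuous, we would have $|f(-\mu)|\le C|f|_{\sigma_j,N}$ for some $C$ and $N$. This inequality would extend to $f(\lambda)=e^{it\lambda}$, whose Taylor series converges in these seminorms. But then the left-hand side grows exponentially as $t\to+\infty$ or $t\to-\infty$, while the right-hand side grows subexponentially. This proves the necessity.

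From now on $\nu$ is real. Call a homomorphism $\gamma$ from $\fg$ to a real Banach algebra \emph{admissible} if $\gamma(e_j)$ is of class $\sigma_j$ for all $j$. The radical of $\gamma(\fg)$ is $\gamma(\fr)$. So, by (B1) and Theorem~\ref{t:growth}(A), $\gamma$ is admissible if and only if $\gamma(x)$ is of class $\nu(x)$ for all $x\in\fr$. In particular, admissibility does not depend on any choices. The core of the proof is the following assertion.

\begin{proposition}\label{p:top}
The topology on $U(\fg)$ inherited from $C^\nu_\fg$ is determined by the seminorms $\|\gamma(\,\cdot\,)\|$ with $\gamma$ admissible.
\end{proposition}

These seminorms are continuous by Corollary~\ref{c:ordered} and Theorem~\ref{t:growth}(B). To prove that there are enough of them, we make the inherited topology explicit.

Write $e^\alpha=e_1^{\alpha_1}\cdots e_l^{\alpha_l}$ for $\alpha\in\mathbb Z_+^l$, and let $\Phi\colon\R[\lambda_1,\dots,\lambda_l]\to U(\fg)$ be the linear map taking $\lambda^\alpha$ to $e^\alpha$. For a polynomial $f$ put
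\begin{equation}\label{e:norm}
|f|_N=\sup\Bigl\{|\partial^\alpha f(\lambda)|\prod_{j=1}^lM_{\sigma_j,N}(\alpha_j)\colon\ \alpha\in\mathbb Z_+^l,\ \lambda\in[-N,N]^k\times\{0\}\Bigr\}.
\end{equation}
Let $\Xi$ be the set of functionals $\xi_1\otimes\xi_2$ on $U(\fd)=U(\fk)\otimes U(\fs)$, where $\xi_1$ is a coordinate with respect to the PBW basis and $\xi_2$ vanishes on a cofinite ideal. (`Cofinite' means of finite codimension.) Each $a\in U(\fg)$ is uniquely written as $\sum_\alpha e^\alpha u_\alpha$ with $u_\alpha\in U(\fd)$. Put
$$
f_{a,\xi}=\sum_\alpha\xi(u_\alpha)\lambda^\alpha.
$$
The factors in \eqref{e:def} are nuclear, so the projective and injective tensor topologies coincide. Hence the inherited topology is determined by the seminorms
\begin{equation}\label{e:semi}
a\mapsto|f_{a,\xi}|_N\qquad(\xi\in\Xi,\ N\in\mathbb N).
\end{equation}

\subsection{Results auxiliary to the proof of Theorem~\ref{t:alg}}

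We construct two admissible homomorphisms. The first detects $\xi$ and the second detects $|\cdot|_N$.

\begin{lemma}\label{l:ado}
Let $\xi\in\Xi$ and put $\widetilde\xi(\sum e^\alpha u_\alpha)=\xi(u_0)$. There are a finite-dimensional algebra $A$, an admissible homomorphism $\pi\colon\fg\to A$ and a functional $\eta$ on $A$ such that $\widetilde\xi=\eta\pi$ on $U(\fg)$.
\end{lemma}

\begin{proof}
For $0\le j\le l$ let $\fg_j$ be the span of $e_{j+1},\dots,e_m$ and $\fs$, and put $\fn_j=\fn\cap\fg_j$. Then $\fg_0=\fg$ and $\fg_l=\fd$. Each $\fg_j$ is an ideal of $\fg$. Indeed, for $j\le k$ it contains $[\fg,\fg]$, and for $j>k$ this follows from (B1), (B2) and the definition of an order function. By descending induction we construct cofinite two-sided ideals $P_j\subset U(\fg_j)$ such that

(a)~$\widetilde\xi(P_j)=0$;

(b)~$P_j$ contains a power of $\fn_j$;

(c)~if $i>j$ and $\sigma_i>1$, then $e_i$ has real spectrum in $U(\fg_j)/P_j$.

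\noindent Then $A=U(\fg)/P_0$ is as required.

Let $j=l$. Give each basis vector of $\fk$ the weight equal to the number of the last term of the lower central series that contains it. By (B3), reordering a product of basis vectors never decreases the total weight. So $\xi_1$ vanishes on $\fk^qU(\fk)$ for large $q$. Let $P$ be a cofinite ideal of $U(\fs)$ annihilated by $\xi_2$. Then $\xi$ vanishes on the cofinite left ideal $\fk^qU(\fd)+U(\fd)P$. Take as $P_l$ the annihilator of the quotient module. It contains the two-sided ideal $\fk^qU(\fd)$, so (a)--(c) hold.

Suppose that $j\ge1$, that $P_j$ has been constructed and that $\fn_j^q\subset P_j$. Put
$$
Q=\bigl(P_j+\fn_jU(\fg_j)\bigr)^q\subset P_j.
$$
This ideal is cofinite because $U(\fg_j)$ is Noetherian. The derivation $\ad e_j$ maps $\fg_j$ into $\fn_j$. Hence it maps $U(\fg_j)$ into $\fn_jU(\fg_j)$ and preserves $Q$. We have $U(\fg_{j-1})=U(\fg_j)\oplus e_jU(\fg_{j-1})$, and the identity $ue_j=e_ju-[e_j,u]$ shows that
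$Q\oplus e_jU(\fg_{j-1})$
is a right ideal. The functional $\widetilde\xi$ vanishes on it. The quotient module is $U(\fg_j)/Q$, on which $\fg_j$ acts by right multiplication and $e_j$ acts as $-\ad e_j$. Let $P_{j-1}$ be the annihilator of this module. Then (a) holds.

If $i>j$ and $f(e_i)\in P_j$ for a polynomial $f$, then $f(e_i)^q\in Q$. So $e_i$ acquires no new eigenvalues. The eigenvalues of $\ad e_j$ on $U(\fg_j)$ are sums of its eigenvalues on $\fg$. They are real if $\sigma_j>1$, because $\nu$ is real, and they are zero if $e_j\in\fn$. This proves (c). It also shows that the soluble algebra $\fn_{j-1}$ is spanned by elements acting nilpotently, and (b) follows from Lie's theorem.
\end{proof}

\begin{lemma}\label{l:weight}
For each $N\in\mathbb N$ there is an admissible homomorphism $\rho$ such that $\rho(\fd)=0$ and
$$
|f|_N\le C\|\rho(\Phi(f))\|\qquad(f\in\R[\lambda_1,\dots,\lambda_l]).
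$$
Moreover, if $x\in\fr$, then $\rho(x)$ is of no class larger than $\nu(x)$.
\end{lemma}

\begin{proof}
Let $\fq=\fg/\fd$, with basis $e_1,\dots,e_l$, and let $H$ be the simply connected complex Lie group of $\fq_\CC$. In $\fq$, the bracket $[e_i,e_j]$ is a combination of vectors $e_p$ with $k<p\le l$ and $\sigma_i+\sigma_j\le\sigma_p<\infty$. In particular, the vectors with $\sigma_j=\infty$ span a central direct summand.

Give the variable $z_j$ degree $\sigma_j$. By the Campbell--Hausdorff formula,
\begin{equation}\label{e:coord}
\exp(z_1e_1)\cdots\exp(z_le_l)=\exp\sum_j(z_j+h_j(z))e_j.
\end{equation}
Here $h_j=0$ for $j\le k$. For $j>k$, $h_j$ is a polynomial of degree at most $\sigma_j$ without constant or linear terms, so it involves only variables of smaller degree. This change of variables is therefore invertible, and its inverse has the same form. We use $z_1,\dots,z_l$ as global coordinates on $H$. In them the group law is
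$$
(z\cdot w)_j=z_j+w_j+p_j(z,w),
$$
where $p_j=0$ for $j\le k$ and $p_j$ has degree at most $\sigma_j$ for $j>k$. Since $0$ is the identity of $H$, every monomial in $p_j$ involves both $z$ and $w$.

We claim that $\varepsilon_j>0$ can be chosen so that
$$
\ell(z)=\max\bigl(\{1\}\cup\{(\varepsilon_j|z_j|)^{1/\sigma_j}\colon\sigma_j<\infty\}\bigr)
$$
satisfies $\ell(z\cdot w)\le\ell(z)+\ell(w)$. Put $a=\ell(z)$ and $b=\ell(w)$. If $p_j\ne0$, then $\sigma_j\ge2$, and each monomial of $p_j$ is bounded by a constant times $a^ub^v$ with $u,v\ge1$ and $u+v\le\sigma_j$. Hence
$$
|p_j(z,w)|\le C_j\,ab(a+b)^{\sigma_j-2},
$$
where $C_j$ depends only on those $\varepsilon_i$ for which $\sigma_i<\sigma_j$. Choose the $\varepsilon_j$ in the order of increasing $\sigma_j$ so that $\varepsilon_jC_j\le2$. Then
$$
\varepsilon_j|(z\cdot w)_j|\le a^{\sigma_j}+b^{\sigma_j}+2ab(a+b)^{\sigma_j-2}\le(a+b)^{\sigma_j}.
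$$
If $p_j=0$, take $\varepsilon_j=1$ and use $a^{\sigma_j}+b^{\sigma_j}\le(a+b)^{\sigma_j}$. The claim is proved.

It follows that for every $R>0$ the function
$$
W(z)=\exp\Bigl(R\ell(z)+N\sum_{j\le k}|\operatorname{Re}z_j|\Bigr)\prod_{j\le k,\ \sigma_j=\infty}(1+|z_j|)^N
$$
is submultiplicative on $H$. Let $E$ be the Banach space of entire functions $\varphi$ on $H$ with finite norm $\sup|\varphi|/W$. Right translation by $w$ has norm at most $W(w)$ on $E$. For $x\in\fq$ put
$$
(\rho(x)\varphi)(z)=\frac d{dt}\Big|_{t=0}\varphi(z\cdot\exp tx).
$$
Cauchy's inequality gives $\|\rho(x)\|\le\max_{|t|=1}W(\exp tx)$. So $\rho$ defines a homomorphism from $\fg$ to the algebra of bounded operators on $E$, and $\rho(\fd)=0$. By Taylor's formula, $e^{t\rho(x)}$ is right translation by $\exp tx$ for all $t\in\CC$. Hence $\|e^{it\rho(e_j)}\|\le W(\exp ite_j)$, and $\rho$ is admissible.

For $\alpha$ and $\lambda$ as in \eqref{e:norm} put
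$$
\varphi_{\alpha,\lambda}(z)=\prod_{j=1}^lM_{\sigma_j,N}(\alpha_j)\,z_j^{\alpha_j}e^{\lambda_jz_j}.
$$
By \eqref{e:sup}, we can fix $R$ so large that $\|\varphi_{\alpha,\lambda}\|\le1$ for all these $\alpha$ and $\lambda$. In our coordinates $(\rho(e^\beta)\varphi)(0)=\partial^\beta\varphi(0)$. Therefore
$$
\bigl(\rho(\Phi(f))\varphi_{\alpha,\lambda}\bigr)(0)=\partial^\alpha f(\lambda)\prod_{j=1}^lM_{\sigma_j,N}(\alpha_j),
$$
and so $|f|_N\le W(0)\|\rho(\Phi(f))\|$.

Finally, let $x=\sum c_ie_i$ and $\nu(x)=\sigma<\infty$. By (B1), $c_i=0$ when $\sigma_i<\sigma$, and $c_j\ne0$ for some $j\le l$ with $\sigma_j=\sigma$. By \eqref{e:coord}, the $j$-th coordinate of $\exp itx$ is $itc_j$. Applying $e^{it\rho(x)}$ to the functions $z_j^n/n!^\sigma$, which have norm at most $1$, we obtain
$$
W(0)\|e^{it\rho(x)}\|\ge\sup_n\frac{|c_jt|^n}{n!^\sigma}\ge2^{-\sigma}\exp\bigl(\tfrac\sigma2|c_jt|^{1/\sigma}\bigr).
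$$
Thus $\rho(x)$ is of no class larger than $\sigma$.
\end{proof}

\subsection{The end of the proof of Theorem~\ref{t:alg}}

Fix $\xi\in\Xi$ and $N\in\mathbb N$, and take $\pi$, $\eta$ and $\rho$ from the two lemmas. Put
$$
\gamma(x)=\pi(x)\otimes1+1\otimes\rho(x)\qquad(x\in\fg).
$$
The two summands commute, so $\gamma$ is an admissible homomorphism. Since $\rho(\fd)=0$, for $u\in U(\fd)$ we have
$$
\gamma(e^\alpha u)=\sum_{\beta\le\alpha}\binom\alpha\beta\,\pi(e^\beta u)\otimes\rho(e^{\alpha-\beta}).
$$
The map $\eta\otimes1$ annihilates all terms with $\beta\ne0$. Hence $(\eta\otimes1)\gamma(a)=\rho(\Phi(f_{a,\xi}))$ for every $a\in U(\fg)$, and therefore
$$
|f_{a,\xi}|_N\le C\|\gamma(a)\|.
$$
Thus each seminorm \eqref{e:semi} is majorized by an admissible one, and Proposition~\ref{p:top} is proved.

Consequently, $C^\nu_\fg$ is the completion of $U(\fg)$ with respect to a family of submultiplicative seminorms that depends only on $\nu$. Each $x\in\fr$ is of class $\nu(x)$ for all these seminorms, and it is of no larger class by Lemma~\ref{l:weight}. This completes the proof of Theorem~\ref{t:alg}.\qed

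\begin{remark}
Theorem~\ref{t:growth}(A) cannot be improved. Let $\nu$ be a real order function. By Proposition~\ref{p:top}, some admissible homomorphism is injective on $\fg$. Its direct sum with $\rho$ embeds $\fg$ in a Banach algebra in such a way that $\fr_\sigma=\{\nu\ge\sigma\}$ for all $\sigma$.
\end{remark}

\begin{remark}
If $\nu\equiv\infty$, then $l=k$ and Lemma~\ref{l:weight} is immediate: take as $\rho(e_j)$ the $j$-th coordinate function in $C^{kN}([-N,N]^k)$. If $\fg$ is triangular, then $A$ is an algebra of real triangular matrices. So $C^\infty_\fg$ is a closed subalgebra of a product of algebras of triangular matrix functions. By \cite[\S\,2.2]{A1}, it is a projective limit of Banach algebras of polynomial growth, as asserted in \cite[Theorem 4.3]{A1}.
\end{remark}

\subsection{Proofs of the theorems on the multiplicative calculus}

\begin{proof}[Proof of Theorem~\ref{t:calc}]
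The condition is necessary because $e_j$ is of class $\sigma_j$ in $C^\nu_\fg$. If it holds, then the composite of $\gamma$ with each continuous homomorphism from $B$ to a Banach algebra is admissible. By Proposition~\ref{p:top}, $\gamma$ is continuous on the dense subalgebra $U(\fg)$. Since $B$ is complete, $\gamma$ has a unique continuous extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
It suffices to consider Banach algebras $B$. Consider the ideals $\mathfrak j$ such that $\ad x$ has real eigenvalues on $\fg/\mathfrak j$ whenever $\tau(x)>1$. This family is closed under intersection, so $\fg'$ exists. If $\gamma$ satisfies (1), its kernel belongs to the family. We may therefore replace $\fg$ by $\fg'$, and $\tau$ by its maximum over each fibre. The adjoint representation now satisfies (1).

For $y\in\fr$ put $\tau'(y)=\max_{s\in\fs}\tau(y+s)$. If $\tau(y+s)>1$, then $\ad s$ has real eigenvalues on $\fs$. By Theorem~\ref{t:growth}(C) for $\gamma(\fg)$, Condition~(1) holds if and only if $\gamma(y)$ is of class $\tau'(y)$ for every $y\in\fr$.

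Let $\fr^{(\sigma)}$ be the span of $\fe$ and of all iterated brackets of elements $y_1,\dots,y_p\in\fr$, $p\ge1$, with $\tau'(y_1)+\dots+\tau'(y_p)\ge\sigma$. Put
\begin{equation}\label{e:nu}
\nu(x)=\max\{\sigma\in[1,\infty]\colon x\in\fr^{(\sigma)}\}.
\end{equation}
All sufficiently long brackets lie in $\fe$. So only finitely many sums matter, and the maximum is attained. Clearly, $\nu$ is an order function and $\nu\ge\tau'$. By Theorem~\ref{t:growth}(A), Condition~(1) holds if and only if $\gamma(x)$ is of class $\nu(x)$ for every $x\in\fr$. Taking $\gamma=\ad$, we see that $\nu$ is real. It remains to apply Theorem~\ref{t:calc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
(A) and (B). Suppose that $S$ spans $\fg$ modulo $[\fg,\fg]$ and that the elements of $\gamma(S)$ have polynomial growth. Apply Corollary~\ref{c:question} to the image of $\fg$ in the completion with respect to each continuous submultiplicative seminorm. We find that all elements of $\gamma(\fr)$ have polynomial growth, so $\gamma$ extends by Theorem~\ref{t:calc}. This covers $S=\{e_1,\dots,e_k\}$, and the necessity in (A) is part of Theorem~\ref{t:calc}.

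If $S$ does not span $\fg$ modulo $[\fg,\fg]$, take a non-zero real functional $\chi$ that vanishes on $S$ and on $[\fg,\fg]$. The homomorphism $i\chi\colon\fg\to\CC$ vanishes on $S$. It does not extend, since it takes a non-real value on $\fr$.

(C)~Let $b$ be an element of the range of $\theta$ with real spectrum. This spectrum does not separate the plane, so it is unchanged if we replace the Banach algebra by the closure $B$ of the range. The elements of $\theta(\fn)$ are nilpotent by Theorem~\ref{t:growth}(B). By Lemmas~\ref{l:known}(C) and~\ref{l:lift}, we may assume that $\theta(\fn)=0$.

Then $\theta(\fr)$ is central, and $\theta(\fs)$ generates in $B_\CC$ a finite product of full matrix algebras. So $B_\CC$ is a finite product of algebras $\mathrm M_d(Z)$ with $Z$ a commutative Banach algebra, and it suffices to consider one factor. There the restriction of $\theta$ to $C^\infty(\R^k)$ gives a continuous homomorphism $\Theta\colon C^\infty(\R^k,\CC)\to Z$, and $b=(\Theta(f_{ij}))$ for a smooth matrix function $f=(f_{ij})$. As a distribution, $\Theta$ has compact support $K$ and finite order $n$.

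For each $\lambda\in K$ there is a character of $Z$ whose composite with $\Theta$ is evaluation at $\lambda$. Otherwise $\Theta(g)$ would be invertible, where $g(\mu)=|\mu-\lambda|^2$. For $h$ supported in a sufficiently small ball about $\lambda$, we would then have $\Theta(h)=\Theta(g)^{-p}\Theta(g^ph)\to0$ as $p\to\infty$, contrary to $\lambda\in K$. It follows that $f(\lambda)$ has real eigenvalues for all $\lambda\in K$.

Let $z$ range over a bounded set, with $0<|\operatorname{Im}z|\le1$. Put $\delta=|\operatorname{Im}z|^d$ and $g_z=\det(f-z)$. Then $|g_z|\ge\delta$ on $K$. Take a smooth function $\psi$ on $\CC$ with $\psi(w)=1/w$ for $|w|\ge1/2$. The product of $g_z$ and $\delta^{-1}\psi(g_z/\delta)$ equals $1$ near $K$. Hence $\|\Theta(g_z)^{-1}\|\le C\delta^{-n-1}$, and Cramer's rule gives
$$
\|(b-z)^{-1}\|\le C|\operatorname{Im}z|^{-d(n+1)}.
$$
Cauchy's formula, as in the proof of Lemma~\ref{l:lift}, shows that $b$ has polynomial growth. The converse holds in every Banach algebra.
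\end{proof}

\end{document}
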